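\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{definition}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{Balanced nested intervals and the discrepancy of geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

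\begin{document}

\begin{abstract}
We show that there exist real numbers $x>1$ for which the first $N$ powers of $x$ have discrepancy $O((\log N)^4/N)$ modulo one. This is optimal up to the power of the logarithm. We prove that such numbers form a set of full Hausdorff dimension, and that bounds of this type can hold for tuples of consecutive powers of all lengths at once. We obtain the same bound for $(\xi\alpha^n)$, for a set of $\xi$ of full Hausdorff dimension, whenever the ratio $\alpha>1$ lies outside an explicit zero-dimensional set of transcendental numbers. In particular, this covers $\alpha=3/2$.
\end{abstract}

\maketitle

\section{Introduction}

The distribution modulo one of a geometric progression $(\xi\alpha^n)_{n\in\N}$ is well understood for typical values of the parameters. Weyl~\cite{Weyl} proved that, for fixed $\alpha>1$, it is uniformly distributed for almost every $\xi$. Koksma~\cite{Koksma} proved the same for fixed $\xi\neq0$ and almost every $\alpha>1$, and Franklin~\cite{Franklin} showed that the powers of almost every $\alpha>1$ are completely uniformly distributed. In both settings the discrepancy $D_N$ obeys a law of the iterated logarithm, of order $\sqrt{\log\log N/N}$, see~\cite{Aistleitner,Fukuyama}.

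Much less is known about how small the discrepancy of a geometric progression can be. By a theorem of Schmidt~\cite{Schmidt}, every sequence satisfies $D_N\gg(\log N)/N$ for infinitely many $N$. For integer ratios the question goes back to Korobov, and Levin~\cite{Levin99} constructed $\xi$ with $D_N=O((\log N)^2/N)$. His construction concatenates blocks of digits, and relies on the fact that multiplication by an integer shifts the digits. No such description is available for $\alpha=3/2$, or when the ratio is the variable. For a general real ratio, Levin~\cite{Levin75} constructed $\xi$ with $D_N=O(N^{-1/2}(\log N)^{3/2})$. In a related problem without a single digit expansion, Aistleitner, Becher, Scheerer and Slaman~\cite{ABSS} obtained $O(N^{-1/2})$ in all integer bases simultaneously. We know of no earlier bound of the form $O(N^{-1/2-\varepsilon})$ for a sequence $(x^n)$ or $(\xi(3/2)^n)$.

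Here we determine the optimal power of $N$ in both problems. We write $D_N^{(s)}$ for the discrepancy of the $s$-tuples of consecutive terms of a sequence.

\begin{introthm}\label{thm:A}
The set of $x>1$ with $D_N(x^n)=O((\log N)^4/N)$ has Hausdorff dimension one. So does the set of $x>1$ such that, for every $s\in\N$,
\[
D_N^{(s)}(x^n)=O\left(\frac{(\log N)^{2s+2}\log\log N}{N}\right).
\]
\end{introthm}

\begin{introthm}\label{thm:B}
Let $\alpha>1$ satisfy a mild Diophantine condition, which holds for all algebraic numbers and fails only on a set of Hausdorff dimension zero. The set of $\xi\in\R$ with $D_N(\xi\alpha^n)=O((\log N)^4/N)$ has Hausdorff dimension one.
\end{introthm}

Theorems~\ref{thm:powers} and~\ref{thm:fixed} give the full statements. We single out the following case.

\begin{introcor}
Every open interval contains a number $\xi$ for which $(\xi(3/2)^n)_{n\in\N}$ has discrepancy $O((\log N)^4/N)$.
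\end{introcor}

We do not determine the optimal power of the logarithm, and the ratios excluded from Theorem~\ref{thm:B} remain open.

The parameter is selected by a random sequence of nested intervals. To each interval we attach the expected final error of every test function, including the contribution of terms that the interval does not yet determine. The next choice is then biased against these errors. Biasing against the signs of Haar coefficients is an idea of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas~\cite{DFGR}, who used it to thin independent samples. Approximating lacunary sums by martingales is classical, see~\cite{PS} and, for powers, \cite{Aistleitner}. The difficulty in our setting is that each digit of the parameter influences about $\log N$ terms, and all of these must be balanced by the same choices.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:balance} we prove a balancing result for abstract systems of nearly orthogonal functions, and in Section~\ref{sec:systems} we build such systems from expanding sequences. In Section~\ref{sec:dim} we construct a measure of full dimension whose typical points are balanced. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:appl}. Two elementary Diophantine lemmas are proved in the appendix.

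\section{Preliminaries}\label{sec:prelim}

Let $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$, and let $|\cdot|$ denote Lebesgue measure. Given a real sequence $(y_n)_{n\in\N}$ and $s\in\N$, set
\[
D_N^{(s)}(y_n)=\sup_{R}\left|\frac1N\#\{n\leq N:(y_n,\dots,y_{n+s-1})\bmod 1\in R\}-|R|\right|,
\]
where $R\subseteq\T^s$ ranges over all products of arcs. We write $D_N=D_N^{(1)}$.

The total variation and Lipschitz constant of a function $f$ are denoted by $\Var(f)$ and $\Lip(f)$. The \emph{Haar function} $\chi_Q$ of a dyadic interval $Q\subseteq[0,1)$ equals $1$ on the left half of $Q$, equals $-1$ on the right half, and vanishes elsewhere. The \emph{Haar coefficient} $|Q|^{-1}\int f\chi_Q$ is bounded in modulus by the variation of $f$ on $Q$.

The Fej\'er kernel $F$ of degree $H\geq2$ is non-negative, has integral one, and satisfies
\begin{equation}\label{eq:fejer}
\|F*f-f\|_1\ll\Var(f)\frac{\log H}{H},\qquad \|F*f-f\|_\infty\ll\Lip(f)\frac{\log H}{H}.
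\end{equation}
Finally, we recall the mass distribution principle~\cite{Falconer}. If a Borel probability measure $\mu$ satisfies $\mu(J)\ll|J|^\tau$ for all intervals $J$, then every set of positive $\mu$-measure has Hausdorff dimension at least $\tau$.

\section{A balancing procedure}\label{sec:balance}

\subsection{Nearly orthogonal systems}
Let $I$ be a bounded half-open interval. Let $(\cP_n)_{n\in\N}$ be finite partitions of $I$ into half-open intervals, each refining the previous one. We write $E_nf(x)$ for the Lebesgue average of $f$ over the element of $\cP_n$ containing $x$.

\begin{defin}
Let $a<b$ and $\ell$ be natural numbers, let $J\in\cP_a$, let $K\geq\max\{2,b,\ell\}$, and set $\eta=K^{-10}$. An \emph{$(\ell,K)$-system} on $J$ over $(a,b]$ consists of a set $\cW$ with $\#\cW\leq K$, numbers $v_w,\theta_w\in[K^{-1},1]$, and Borel functions $u_{w,m}\colon J\to[-1,1]$, for $w\in\cW$ and $a<m\leq b$. We require the following everywhere on $J$, for all $a\leq n\leq b$.
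\begin{enumerate}[label=(S\arabic*)]
\item $\sum_{w\in\cW}\theta_w|u_{w,m}|\leq1$ for all $m$.
\item $|E_nu_{w,m}|\leq\eta$ if $m\geq n+\ell$, and $|u_{w,m}-E_nu_{w,m}|\leq\eta$ if $m\leq n-\ell$.
\item If $m\geq n+\ell$, then for all $w,w'$ and $m'$,
\[
\left|E_n(u_{w,m}u_{w',m'})-v_w\mathbf{1}_{(w,m)=(w',m')}\right|\leq\eta.
\]
\end{enumerate}
\end{defin}

\subsection{Balancing a system}
The bound in the next result depends only logarithmically on the number of terms and on the number of functions.

\begin{prop}\label{prop:balance}
Given an $(\ell,K)$-system on $J$ over $(a,b]$, there is a positive $\cP_b$-measurable function $\rho$ on $J$ with
\[
E_a\rho=1\qquad\text{and}\qquad E_n\rho\leq2^{1+(n-a)/\ell}\quad(a\leq n\leq b),
\]
and with the following property. Let $d\nu=|J|^{-1}\rho\,dx$. On a union of elements of $\cP_b$ of $\nu$-measure at least $1-K^{-1}$,
\begin{equation}\label{eq:balance}
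\Big|\sum_{a<m\leq N}u_{w,m}\Big|\leq\frac{3300\,\ell\log K}{\theta_w}\qquad\text{for all $w\in\cW$ and $a<N\leq b$.}
\end{equation}
\end{prop}

\begin{proof}
Let $n_k=a+3k\ell$ for $0\leq k\leq k^*=\lfloor(b-a)/(3\ell)\rfloor$, and write $\E_k=E_{n_k}$. All sums over $m$ are restricted to $(a,b]$. Define
\[
U_w=\sum_mu_{w,m},\qquad M_{w,k}=\E_kU_w,\qquad \Delta_{w,k}=M_{w,k+1}-M_{w,k}.
\]
Let $\sigma_{w,k}=1$ if $M_{w,k}\geq0$, and $\sigma_{w,k}=-1$ otherwise. By (S2), we have $|M_{w,0}|\leq2\ell$ and
\begin{equation}\label{eq:partial}
\Big|\sum_{m\leq N}u_{w,m}-M_{w,k}\Big|\leq7\ell\qquad(n_k\leq N<n_k+3\ell).
\end{equation}
Again by (S2), for $k<k^*$,
\begin{equation}\label{eq:local}
|\Delta_{w,k}-(\E_{k+1}-\E_k)Y_{w,k}|\leq2K\eta,\qquad\text{where}\quad Y_{w,k}=\sum_{n_k-\ell<m<n_k+4\ell}u_{w,m}.
\end{equation}
In particular, $|\Delta_{w,k}|\leq11\ell$.

For $0\leq k<k^*$, set
\[
G_k=\sum_{n_k+\ell<m\leq n_k+2\ell}\ \sum_{w\in\cW}\theta_w\sigma_{w,k}u_{w,m},\qquad g_k=(\E_{k+1}-\E_k)G_k,\qquad \rho_k=1-\frac{g_k}{4\ell}.
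\]
By (S1) we have $|G_k|\leq\ell$, so $1/2\leq\rho_k\leq3/2$. Moreover, $\rho_k$ is $\cP_{n_{k+1}}$-measurable and $\E_k\rho_k=1$. Hence $\rho=\prod_{k<k^*}\rho_k$ satisfies $E_a\rho=1$ and the stated bounds on $E_n\rho$. Let $\E_k^\nu$ denote conditional expectation with respect to $\nu$ given $\cP_{n_k}$. For $\cP_{n_{k+1}}$-measurable $X$, we have $\E_k^\nu X=\E_k(\rho_kX)$.

\begin{claim}\label{cl:drift}
For $w\in\cW$ and $0\leq k<k^*$, we have $\E_k^\nu(\sigma_{w,k}\Delta_{w,k})\leq-\theta_wv_w/8$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:drift}]
Both $g_k$ and $\Delta_{w,k}$ are $\cP_{n_{k+1}}$-measurable and are annihilated by $\E_k$. Therefore
\[
\E_k^\nu\Delta_{w,k}=-\frac1{4\ell}\E_k(g_k\Delta_{w,k})=-\frac1{4\ell}\E_k(g_kU_w).
\]
The signs appearing in $G_k$ are $\cP_{n_k}$-measurable. Thus (S2) gives $|g_k-G_k|\leq2K^2\eta$, and (S3) gives
\[
|\E_k(G_kU_w)-\ell\theta_wv_w\sigma_{w,k}|\leq K^3\eta.
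\]
Since $|U_w|\leq K$, it follows that $\E_k^\nu\Delta_{w,k}$ differs from $-\theta_wv_w\sigma_{w,k}/4$ by at most $K^{-7}$. This is at most $\theta_wv_w/8$.
\end{proof}

The conditional variance of $\Delta_{w,k}$ given $\cP_{n_k}$ need not be small, since some of the terms in $Y_{w,k}$ are then partly determined. We therefore condition one step earlier.

\begin{claim}\label{cl:var}
For $w\in\cW$ and $1\leq k<k^*$, we have $\E_{k-1}^\nu\Delta_{w,k}^2\leq24\ell v_w$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:var}]
The sum $Y_{w,k}$ has fewer than $5\ell$ terms, all with $m\geq n_{k-1}+\ell$. By (S3), $\E_{k-1}Y_{w,k}^2\leq5\ell v_w+25\ell^2\eta$. The operator $\E_{k+1}-\E_k$ is an orthogonal projection on each element of $\cP_{n_{k-1}}$. Hence \eqref{eq:local} and the bound $\rho_{k-1}\rho_k\leq9/4$ yield
\[
\E_{k-1}^\nu\Delta_{w,k}^2\leq\tfrac94\left(10\ell v_w+50\ell^2\eta+8K^2\eta^2\right)\leq24\ell v_w.\qedhere
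\]
\end{proof}

Fix $w$, omit it from the notation, and let $t=\theta/(400\ell)$. Let $1\leq i\leq j\leq k^*$. Since $\exp(z-z^2)\leq1+z$ for $|z|\leq1/2$, Claim~\ref{cl:drift} and successive conditioning give
\begin{equation}\label{eq:exp1}
\int\exp\Big(\sum_{i\leq k<j}(t\sigma_k\Delta_k-t^2\Delta_k^2)\Big)d\nu\leq\exp(-(j-i)t\theta v/8).
\end{equation}
Since $\exp(z)\leq1+2z$ on $[0,1]$, Claim~\ref{cl:var} gives $\E_{k-1}^\nu\exp(2t^2\Delta_k^2)\leq\exp(96t^2\ell v)$. As $\Delta_{k-2}$ is $\cP_{n_{k-1}}$-measurable, this can be iterated along the even $k$ and along the odd $k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:exp2}
\int\exp\Big(\sum_{i\leq k<j}t^2\Delta_k^2\Big)d\nu\leq\exp(48(j-i)t^2\ell v).
\end{equation}
We have $48t\ell\leq\theta/8$. Combining \eqref{eq:exp1} and \eqref{eq:exp2} by the Cauchy--Schwarz inequality, we obtain
\[
\int\exp\Big(\frac t2\sum_{i\leq k<j}\sigma_k\Delta_k\Big)d\nu\leq1.
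\]
Therefore
\begin{equation}\label{eq:excursion}
\sum_{i\leq k<j}\sigma_k\Delta_k\leq\frac{8\log K}{t}=\frac{3200\,\ell\log K}{\theta}
\end{equation}
outside a $\cP_b$-measurable set of $\nu$-measure at most $K^{-4}$. There are at most $K^3$ triples $(w,i,j)$, so \eqref{eq:excursion} holds for all of them on a set of $\nu$-measure at least $1-K^{-1}$.

Take a point of this set and $1\leq j\leq k^*$. Let $i\geq1$ be minimal with $\sigma_i=\dots=\sigma_j$. Either $i=1$, or the sign changes between $i-1$ and $i$, and in both cases $|M_i|\leq13\ell$. Hence
\[
|M_j|=|M_i|+\sum_{i\leq k<j}\sigma_k\Delta_k\leq13\ell+\frac{3200\,\ell\log K}{\theta}.
\]
Together with $|M_0|\leq2\ell$ and \eqref{eq:partial}, this proves \eqref{eq:balance}.
\end{proof}

\section{Systems arising from expanding sequences}\label{sec:systems}

\subsection{Expanding sequences}

\begin{defin}
A sequence $(\varphi_n)_{n\in\N}$ of real $C^2$ functions on the closure of $I$ is \emph{expanding} if there exists $\Lambda>1$ such that, for all $n$,
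\[
\varphi_n'>0,\qquad\varphi_{n+1}'\geq\Lambda\varphi_n',\qquad|\varphi_n''|\leq n\varphi_n'.
\]
\end{defin}

\begin{exmp}
For $\alpha>1$, the sequence $\varphi_n(x)=x\alpha^n$ is expanding on every $I$. For $\xi>0$, the sequence $\varphi_n(x)=\xi x^n$ is expanding whenever $\inf I>1$.
\end{exmp}

Fix an expanding sequence, and call the intervals obtained from $I$ by repeated bisection \emph{dyadic}. Let $\cP_n$ consist of the maximal dyadic intervals $J$ with $|J|\sup_J\varphi_n'\leq1$. These partitions are finite and nested, and $|J|\ll\Lambda^{-n}$ for $J\in\cP_n$. For large $n$, the function $\varphi_n'$ varies by a factor of at most $\exp(2n|J|)\leq2$ on the parent of $J$. By maximality,
\begin{equation}\label{eq:size}
1/4\leq|J|\varphi_n'(x)\leq1\qquad(x\in J\in\cP_n).
\end{equation}

\subsection{Test functions}
Fix $p\in\N$ and $B\geq1$. Let $r$ range over the sufficiently large powers of two, and let $S=S(r)$ be a non-decreasing integer-valued function with $1\leq S\leq\log r$. Implied constants may depend on $(\varphi_n)$, $I$, $p$ and $B$, but not on $r$. Set
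\[
a=2^{r/2},\quad b=2^r,\quad K=b^{3S},\quad H=K^{11},\quad\delta=H^{-BS^2},\quad\ell=S+\left\lceil\frac{10BS^2\log H}{\log\Lambda}\right\rceil.
\]
Note that
\begin{equation}\label{eq:ell}
\Lambda^{S-\ell}\leq H^{-10BS^2}\qquad\text{and}\qquad\ell\log K\ll S^4r^2.
\end{equation}
Let $F$ be the Fej\'er kernel of degree $H$.

If $p=1$, let $\cX$ be the set of Haar functions $\chi_Q$ with $|Q|>4^{-r}$, viewed as functions on $\T$, and let $\Pi f=f-\int f$.

If $p\geq2$, fix an orthogonal basis of $\{(c_0,\dots,c_{p-1})\in\R^p:\sum c_i=0\}$ whose vectors have maximum norm one. Let $\cX$ be the set of functions
\[
(i+y)/p\longmapsto c_i\psi(y)\qquad(0\leq i<p,\ 0\leq y<1),
\]
where $c$ is a basis vector, and $\psi$ is either $1$ or a Haar function $\chi_Q$ with $|Q|>4^{-r}$. Let $\Pi f=f-p^{-1}\sum_{i=0}^{p-1}f(\cdot+i/p)$. In this case, the Fourier coefficients of each member of $\cX$ vanish on $p\Z$.

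In both cases, $\cX\cup\{1\}$ is an orthogonal family of at most $p4^r$ functions. Each has supremum norm one, variation $O(1)$ and squared $L^2$-norm at least $(p4^r)^{-1}$. Their moduli sum to at most $p(2r+1)$ at every point.

\begin{lem}\label{lem:approx}
For a Lipschitz function $f$ on $\T$, let $\|f\|_*=\Var(f)+\Lip(f)/b$. There exist real numbers $(\kappa_\chi)_{\chi\in\cX}$ such that
\[
\sum_{\chi\in\cX}|\kappa_\chi|\ll r\|f\|_*\qquad\text{and}\qquad\Big\|\Pi f-\sum_{\chi\in\cX}\kappa_\chi F*\chi\Big\|_\infty\ll\frac{\|f\|_*}{b}.
\]
\end{lem}

\begin{proof}
We may assume $\int f=0$, so that $\|f\|_\infty\leq\Var(f)$. Divide $\T$ into $p4^r$ equal cells. Averaging over the cells commutes with $\Pi$, and $\cX$ spans the image under $\Pi$ of the functions that are constant on each cell. Hence the cellwise average of $\Pi f$ has the form $\sum\kappa_\chi\chi$. It differs from $\Pi f$ by at most $2\Lip(f)b^{-2}$. Convolving with $F$ and applying \eqref{eq:fejer} to $\Pi f$ gives the second bound.

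If $p=1$, the $\kappa_\chi$ are the Haar coefficients of $f$ on $2r$ levels, and each level contributes at most $\Var(f)$. If $p\geq2$, they are the means and Haar coefficients of the $p-1$ functions $y\mapsto\sum_ic_if((i+y)/p)/\sum_ic_i^2$, whose supremum norms and variations are $O(\Var(f))$. This gives the first bound.
\end{proof}

Let $\cW$ be the set of words $w=(\chi_1,\dots,\chi_s)$ over $\cX\cup\{1\}$ with $1\leq s\leq S$ and $\chi_1,\chi_s\neq1$. For such a word and $m\in\N$, define
\begin{equation}\label{eq:u}
u_{w,m}=\prod_{i=1}^s(F*\chi_i)\circ\varphi_{m+i-1},\qquad v_w=\prod_{i=1}^s\|\chi_i\|_2^2,\qquad\theta_w=(2p(2r+1))^{-s}.
\end{equation}
For $a<m,m'\leq b$, we regard $u_{w,m}$ and $u_{w,m}u_{w',m'}$ as trigonometric polynomials in the formal variables $\varphi_1,\varphi_2,\dots$. Each has at most $H^{3S}$ monomials, with coefficients of modulus at most one. If $e(\Phi)$, with $\Phi=\sum h_k\varphi_k$, is a non-constant monomial occurring in one of them, we call $\Phi$ a \emph{phase}. We let $m(\Phi)$ denote the largest $k$ with $h_k\neq0$. A phase has at most $2S$ non-zero coefficients, and satisfies $\sum|h_k|\leq2SH$ and $m(\Phi)\leq2b$.

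\begin{defin}
A point $x\in I$ is \emph{$r$-non-resonant} if $|\Phi'(x)|\geq2\delta\varphi_{m(\Phi)}'(x)$ for every phase $\Phi$.
\end{defin}

\begin{prop}\label{prop:system}
If $r$ is sufficiently large and $J\in\cP_a$ contains an $r$-non-resonant point, then \eqref{eq:u} defines an $(\ell,K)$-system on $J$ over $(a,b]$.
\end{prop}

\begin{proof}
The required bounds on $b$, $\ell$, $\#\cW$, $v_w$ and $\theta_w$ hold for large $r$, since $K=8^{rS}$. As $|F*\chi|\leq F*|\chi|$, the words of length $s$ contribute at most $2^{-s}$ to the sum in (S1). Thus (S1) holds.

Let $\Phi$ be a phase and $m^*=m(\Phi)$. For $k\leq m^*$, the ratio $\varphi_k'/\varphi_{m^*}'$ lies in $(0,1]$ and has logarithmic derivative at most $4b$ in modulus. Hence $\Phi'/\varphi_{m^*}'$ varies on $J$ by at most $8SHb|J|$. This is less than $\delta$, since $|J|\ll\Lambda^{-\sqrt b}$. Therefore, throughout $J$,
\[
|\Phi'|\geq\delta\varphi_{m^*}'\qquad\text{and}\qquad|\Phi''|\leq4SHb\,\varphi_{m^*}'.
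\]
Let $a\leq n\leq b$ and let $J'\in\cP_n$ be contained in $J$. Suppose that $m^*\geq n+\ell-S$. By \eqref{eq:size}, we have $|J'|\varphi_{m^*}'\geq\Lambda^{\ell-S}/4$ on $J'$. Integrating by parts, and using $b|J'|\leq1$ and \eqref{eq:ell}, we find
\begin{equation}\label{eq:osc}
\frac1{|J'|}\left|\int_{J'}e(\Phi)\right|\ll\sup_{J'}\frac1{|J'||\Phi'|}+\sup_{J'}\frac{|\Phi''|}{|\Phi'|^2}\ll SH\delta^{-2}\Lambda^{S-\ell}\leq SH^{1-8S^2}.
\end{equation}
A sum of $H^{3S}$ such terms is $O(SH^{-4})$, and hence is at most $\eta/2$.

Suppose $m\geq n+\ell$. Since $\chi_1$ has mean zero, every monomial of $u_{w,m}$ involves $\varphi_m$. So \eqref{eq:osc} gives the first part of (S2). If instead $m\leq n-\ell$, then Bernstein's inequality and \eqref{eq:size} show that $u_{w,m}$ varies on $J'$ by at most $2\pi SH\Lambda^{S-\ell}\leq\eta$. This is the second part of (S2).

For (S3), let $m\geq n+\ell$ and consider a non-constant monomial of $u_{w,m}u_{w',m'}$. If $m'\leq m-S$, it involves $\varphi_m$. Otherwise, all of its indices exceed $m-S$. In either case \eqref{eq:osc} applies, so $E_n(u_{w,m}u_{w',m'})$ is within $\eta/2$ of the constant term of the product.

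To evaluate this term, associate to $(w,m)$ the sequence $(\psi_k)_{k\in\N}$ that carries the letters of $w$ in positions $m,m+1,\dots$ and equals $1$ elsewhere. Define $(\tilde\psi_k)_{k\in\N}$ from $(w',m')$ in the same way. The constant term is
\[
\prod_k\int(F*\psi_k)(F*\tilde\psi_k)=\prod_k\int\psi_k\tilde\psi_k+O\left(\frac{S\log H}{H}\right),
\]
by \eqref{eq:fejer}, and the error is at most $\eta/2$. The first and last letters of a word differ from $1$, so the two sequences coincide only if $(w,m)=(w',m')$. By orthogonality, the product on the right equals $v_w\mathbf{1}_{(w,m)=(w',m')}$.
\end{proof}

\section{Hausdorff dimension of the set of balanced points}\label{sec:dim}

We keep the notation of Section~\ref{sec:systems}. Since $r$ ranges over powers of two, the ranges $(a,b]=(2^{r/2},2^r]$ are consecutive.

\begin{thrm}\label{thm:main}
Let $(\varphi_n)$ be an expanding sequence on $I$, and fix $p$, $B$ and the function $S$. There exists a Borel probability measure $\mu$ on $I$ with the following properties.
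\begin{enumerate}[label=(\roman*)]
\item For each $\tau\in(0,1)$, we have $\mu(J)\ll_\tau|J|^\tau$ for all intervals $J$.
\item For $\mu$-almost every $x$, and every sufficiently large $r$ for which $x$ is $r$-non-resonant,
\begin{equation}\label{eq:main}
\Big|\sum_{a<m\leq N}u_{w,m}(x)\Big|\ll\frac{S^4r^2}{\theta_w}\qquad(w\in\cW,\ a<N\leq b).
\end{equation}
\end{enumerate}
In particular, every set of full $\mu$-measure has Hausdorff dimension one.
\end{thrm}

\begin{proof}
For the first value of $r$, give the elements of $\cP_a$ their normalised Lebesgue measure. Suppose that, for some $r$, masses have been assigned to the elements of $\cP_a$, and let $J\in\cP_a$. If $J$ contains an $r$-non-resonant point, distribute its mass among the elements of $\cP_b$ according to the density $\rho$ given by Propositions~\ref{prop:system} and~\ref{prop:balance}. Otherwise, distribute it in proportion to length. This assigns consistent masses to all dyadic intervals.

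We have $\ell\to\infty$ as $r\to\infty$, and only $O(\log\log n)$ ranges begin before $n$. By the bound on $E_n\rho$, each $J\in\cP_n$ therefore has mass at most $2^{o(n)}|J|$, uniformly in $J$. Every small dyadic interval $J$ is a union of elements of $\cP_n$ for some $n\ll\log(1/|J|)$. Its mass is thus at most $|J|^{1-o(1)}$. Consequently, the masses extend to a non-atomic Borel probability measure $\mu$ satisfying (i).

By Proposition~\ref{prop:balance} and \eqref{eq:ell}, the set of $r$-non-resonant points at which \eqref{eq:main} fails has $\mu$-measure at most $K^{-1}\leq8^{-r}$. Property (ii) follows from the Borel--Cantelli lemma. The final assertion follows from (i) and the mass distribution principle.
\end{proof}

\section{Applications to geometric progressions}\label{sec:appl}

In both applications we use the following observation. For every arc $A\subseteq\T$, there are functions $f^\pm$ on $\T$ with
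\begin{equation}\label{eq:sandwich}
0\leq f^-\leq\mathbf{1}_A\leq f^+\leq1,\qquad\|f^\pm\|_*\leq3,\qquad\int(f^+-f^-)\leq4/b.
\end{equation}
Indeed, one may take piecewise linear functions with slopes $0$ and $\pm b$.

\subsection{Powers of a real number}
The next lemma is a simple case of Tur\'an's inequality for exponential sums. We include a proof in the appendix.

\begin{lem}\label{lem:sublevel}
Let $t\in\N$ and $Q(y)=c+\sum_{i=1}^{t-1}c_i\exp(-d_iy)$, where the coefficients are real, $|c|\geq1$, and the $d_i\geq1$ are distinct. If $0<\gamma\leq4^{-t}$, then $\{y\in\R:|Q(y)|<\gamma\}$ is a union of at most $2t$ intervals, each of length at most $4t\gamma^{1/t}$.
\end{lem}

\begin{thrm}\label{thm:powers}
Let $\xi\neq0$. In every open subinterval of $(1,\infty)$, the set of $x$ such that
\[
ND_N^{(s)}(\xi x^n)\ll_{x,s}(\log N)^{2s+2}\log\log N\qquad\text{for all $s\in\N$ and $N\geq3$}
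\]
has Hausdorff dimension one. If the bound is required only for $s\leq s_0$, where $s_0$ is fixed, the same holds without the factor $\log\log N$.
\end{thrm}

\begin{proof}
By symmetry we may assume $\xi>0$. Choose $I$ with closure inside the given interval. We apply Theorem~\ref{thm:main} with $\varphi_n(x)=\xi x^n$, $p=1$ and $B=21$. For the first assertion we take $S=\lfloor(\log r)^{1/4}\rfloor$, and for the second we take $S=s_0$.

We first show that resonances are rare. For a phase $\Phi=\sum h_k\varphi_k$ with $m^*=m(\Phi)$,
\[
\frac{\Phi'(x)}{\varphi_{m^*}'(x)}=h_{m^*}+\sum_{k<m^*}\frac{kh_k}{m^*}\exp(-(m^*-k)\log x).
\]
Apply Lemma~\ref{lem:sublevel} with $t\leq2S$ and $\gamma=2\delta\leq H^{-20S^2}$. The set of $x\in I$ at which this ratio has modulus less than $2\delta$ is covered by $4S$ intervals of length $O(SH^{-10S})$. The number of phases is at most $2S(8bH)^{2S}\leq H^{3S}$. By property (i) with $\tau=1/2$, the points that are not $r$-non-resonant have $\mu$-measure $O(S^{3/2}H^{-2S})$. This is summable in $r$. Hence $\mu$-almost every $x$ satisfies \eqref{eq:main} for all large $r$.

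Fix such an $x$, fix $s$, and let $r$ be large enough that \eqref{eq:main} holds and $S\geq s$. Let $f_1,\dots,f_s\colon\T\to[0,1]$ satisfy $\|f_i\|_*\leq3$. By Lemma~\ref{lem:approx}, each $f_i$ is uniformly within $O(1/b)$ of a function $\int f_i+\sum\kappa_{i,\chi}F*\chi$ with $\sum_\chi|\kappa_{i,\chi}|\ll r$. Expanding the product, we see that
\[
\prod_{i=1}^sf_i(\varphi_{m+i-1}(x))-\prod_{i=1}^s\int f_i
\]
is within $O_s(1/b)$ of a linear combination of the values $u_{w,m+j}(x)$, where $0\leq j<s$ and $w$ has length at most $s$. The coefficients do not depend on $m$, and their moduli sum to $O_s(r^s)$. Replacing $m+j$ by $m$ changes a sum over $a<m\leq N$ by at most $2s$. Since $\theta_w^{-1}\ll_sr^s$, the bound \eqref{eq:main} gives
\[
\Big|\sum_{a<m\leq N}\Big(\prod_{i=1}^sf_i(\varphi_{m+i-1}(x))-\prod_{i=1}^s\int f_i\Big)\Big|\ll_sS^4r^{2s+2}\qquad(a<N\leq b).
\]
By \eqref{eq:sandwich}, the same bound holds when the $f_i$ are indicator functions of arcs.

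Finally, given a large $N$, choose $r$ with $2^{r/2}<N\leq2^r$, and add the bounds for $r,r/2,r/4,\dots$. The finitely many initial terms contribute $O_{x,s}(1)$. We obtain $ND_N^{(s)}(\xi x^n)\ll_{x,s}S(r)^4r^{2s+2}$, and $r\ll\log N$. This holds on a set of full $\mu$-measure, which has Hausdorff dimension one.
\end{proof}

\subsection{Progressions with a fixed ratio}

\begin{defin}
A real number $\alpha>1$ is \emph{tame} if there exists $A\geq1$ such that, for all $j,k,h\in\N$,
\[
\alpha^j=k/h\qquad\text{or}\qquad|\alpha^j-k/h|\geq(2kh)^{-A}.
\]
\end{defin}

The following lemma is proved in the appendix.

\begin{lem}\label{lem:tame}
Every real algebraic number $\alpha>1$ is tame. The set of $\alpha>1$ that are not tame has Hausdorff dimension zero.
\end{lem}

When a power of $\alpha$ is rational, the terms of the progression satisfy exact linear relations, and the full Haar family cannot satisfy (S3). In that case we balance only the frequencies that are not multiples of the numerator. The others are then recovered by a transfer operator, as in Gordin's martingale decomposition~\cite{Gordin}.

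\begin{thrm}\label{thm:fixed}
Let $\alpha>1$ be tame. In every open interval, the set of $\xi$ such that
\[
ND_N(\xi\alpha^n)\ll_{\xi,\alpha}(\log N)^4\qquad\text{for all $N\geq2$}
\]
has Hausdorff dimension one.
\end{thrm}

\begin{proof}
If no positive power of $\alpha$ is rational, let $p=1$. Otherwise, let $j_0\in\N$ be minimal such that $\alpha^{j_0}$ is rational, and write $\alpha^{j_0}=p/q$ in lowest terms, so that $p>q\geq1$. Choose $I$ inside the given interval. We apply Theorem~\ref{thm:main} with $\varphi_n(x)=x\alpha^n$, $S=1$ and $B=3A+3$.

We claim that, for large $r$, every point is $r$-non-resonant. This is immediate for phases with one non-zero coefficient. Every other phase has the form $h\varphi_{m+j}-k\varphi_m$, where $j\geq1$ and $0<|h|,|k|\leq H$. If $p\geq2$, then in addition $p\nmid k$. We must show that $|h\alpha^j-k|\geq2\delta\alpha^j$.

If $\alpha^j\geq2H$ or $hk<0$, then $|h\alpha^j-k|\geq\alpha^j/2$. In the remaining case, note that $\alpha^j\neq k/h$. Indeed, equality would force $p\geq2$ and $j_0\mid j$, and hence $p\mid k$. Since $\alpha$ is tame,
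\[
|h\alpha^j-k|\geq(2H^2)^{-A}\geq(2H^2)^{-A}\frac{\alpha^j}{2H}\geq2\delta\alpha^j.
\]
This proves the claim. Hence $\mu$-almost every $\xi$ satisfies \eqref{eq:main} for all large $r$.

Fix such $\xi$ and $r$, let $a<N\leq b$, and write $\Sigma(f)=\sum_{a<m\leq N}f(\xi\alpha^m)$. By \eqref{eq:main}, we have $|\Sigma(F*\chi)|\ll r^3$ for all $\chi\in\cX$. Lemma~\ref{lem:approx} therefore gives
\begin{equation}\label{eq:Pi}
|\Sigma(\Pi f)|\ll r^4\|f\|_*.
\end{equation}
Let $\Theta$ be the supremum of $|\Sigma(f)|$ over all $f$ with $\int f=0$ and $\|f\|_*\leq1$. Such functions satisfy $\|f\|_\infty\leq1$, so $\Theta$ is finite. We show that $\Theta\ll r^4$. For $p=1$, this is \eqref{eq:Pi}.

For $p\geq2$, define
\[
Tf(y)=\frac1p\sum_{i=0}^{p-1}f\left(\frac{qy+i}{p}\right).
\]
This is a function on $\T$ with the same integral as $f$. The function $z\mapsto p^{-1}\sum_if((z+i)/p)$ on $\T$ has variation at most $\Var(f)/p$ and Lipschitz constant at most $\Lip(f)/p$. Substituting $z=qy$ multiplies both by $q$, so $\|Tf\|_*\leq(q/p)\|f\|_*$. Since $q\alpha^{m+j_0}=p\alpha^m$, we have
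\[
f(\xi\alpha^m)=\Pi f(\xi\alpha^m)+Tf(\xi\alpha^{m+j_0}).
\]
Summing over $m$ and applying \eqref{eq:Pi}, we obtain $\Theta\leq O(r^4)+(q/p)\Theta+2j_0$. As $q<p$, it follows that $\Theta\ll r^4$.

By \eqref{eq:sandwich}, the number of $m\in(a,N]$ for which $\xi\alpha^m$ lies in a given arc differs from $N-a$ times the length of that arc by $O(r^4)$. Adding these bounds over $r,r/2,r/4,\dots$, as in the proof of Theorem~\ref{thm:powers}, gives $ND_N(\xi\alpha^n)\ll_{\xi,\alpha}(\log N)^4$. This holds on a set of full $\mu$-measure, which has Hausdorff dimension one.
\end{proof}

\appendix

\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma~\ref{lem:sublevel}}
For $t=1$ the set is empty, so assume $t\geq2$. By Rolle's theorem and induction, a non-trivial real exponential sum with $t$ terms has at most $t-1$ real zeros. Applying this to $Q-\gamma$ and $Q+\gamma$ shows that the set has at most $2t$ components.

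Let $h=4\gamma^{1/t}\leq1$, and suppose that some component has length greater than $th$. It then contains points $y,y+h,\dots,y+(t-1)h$. Let $V$ denote translation by $h$. The operator $\prod_{i=1}^{t-1}(V-\exp(-d_ih))$ annihilates each non-constant term of $Q$, and the moduli of its coefficients sum to at most $2^{t-1}$. Applying it to $Q$ and evaluating at $y$ gives
\[
(h/2)^{t-1}\leq|c|\prod_{i=1}^{t-1}(1-\exp(-d_ih))\leq2^{t-1}\gamma.
\]
Thus $\gamma^{(t-1)/t}\leq\gamma$, which contradicts $\gamma<1$.\qed

\subsection{Proof of Lemma~\ref{lem:tame}}
If $\alpha^j\geq2k$, then $|\alpha^j-k/h|\geq1$. It therefore suffices to consider $j\leq\log(2k)/\log\alpha$.

Suppose that $\alpha$ is algebraic of degree $d$, and let $\mathrm{H}$ denote the absolute multiplicative Weil height. Liouville's inequality states that a non-zero algebraic number $\beta$ of degree at most $d$ satisfies $|\beta|\geq\mathrm{H}(\beta)^{-d}$. For $\beta=\alpha^j-k/h$, we have
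\[
\mathrm{H}(\beta)\leq2kh\,\mathrm{H}(\alpha)^j\leq(2kh)^{1+\log\mathrm{H}(\alpha)/\log\alpha}.
\]
Hence $\alpha$ is tame.

Now let $\alpha_0>1$ and $A\geq1$, and suppose that $\alpha\geq\alpha_0$ is not tame. Then $0<|\alpha^j-k/h|<(2kh)^{-A}$ for infinitely many triples $(j,k,h)$, since finitely many exceptions could be removed by increasing $A$. Each pair $(k,h)$ occurs with at most $\log(2k)/\log\alpha_0$ values of $j$. All but finitely many of these triples have $k/h\geq1$, and for those,
\[
|\alpha-(k/h)^{1/j}|\leq|\alpha^j-k/h|<(2kh)^{-A}.
\]
The series $\sum_{k,h}\log(2k)(2kh)^{-A\tau}$ converges for $\tau>1/A$. Hence the numbers $\alpha\geq\alpha_0$ that are not tame form a set of Hausdorff dimension at most $1/A$. Since $A$ and $\alpha_0$ are arbitrary, the result follows.\qed

\end{document}
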